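\documentclass[a4paper,11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsthm,amsmath,amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark*}{Remark}

\DeclareMathOperator{\tr}{tr}
\newcommand{\ph}{\varphi}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Gibbs State Reduced Density Matrices in the Gross-Pitaevskii Regime from the Equation of Motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brennecke, Lee and Nam expanded to second order, in trace norm, the one- and two-particle density matrices of a Bose gas on the torus in the Gross-Pitaevskii regime at fixed positive temperature. We give a short proof of their theorem, with some printed coefficients corrected. It combines a commutator identity with the KMS property of the Gibbs state. It needs no unitary renormalization, no second order energy asymptotics and no knowledge of the excitation spectrum. The only many-body result quoted is condensation to leading order, without a rate.
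\end{abstract}

\section{Introduction}

Let $N$ bosons move on the unit torus $\Lambda=\bR^3/\bZ^3$. In the Gross-Pitaevskii scaling, their Hamiltonian acts in the space $L^2_s(\Lambda^N)$ of symmetric wave functions as
\[
H_N=\sum_{i=1}^N-\Delta_{i}+\sum_{1\le i<j\le N}V_N(x_i-x_j),\qquad V_N(x)=N^2V(Nx).
\]
Throughout, $V\in L^2(\bR^3)$ is a non-negative radial function of compact support. Then $H_N$ is self-adjoint on the symmetric functions in the Sobolev space $W^{2,2}(\Lambda^N)$, and its spectrum is discrete. The scattering length $\fa$ of $V$ is determined by the radial solution $0\le f\le1$ of
\begin{equation}\label{eq:scat}
-2\Delta f+Vf=0,\qquad \lim_{|x|\to\infty}f(x)=1,\qquad\text{through}\qquad 8\pi\fa=\int_{\bR^3}Vf .
\end{equation}
We write $\ph_p(x)=e^{\ii px}$ for $p\in\Lambda^*=2\pi\bZ^3$, and $\Lambda_+^*=\Lambda^*\setminus\{0\}$.

The leading order theory is classical. The ground state energy is $E_N=4\pi\fa N+o(N)$ \cite{Dy,LY,LSY1}, and states with this energy exhibit Bose-Einstein condensation (BEC) into $\ph_0$ \cite{LS,LSY2}; see also the book \cite{LSSY}. The next order was predicted by Bogoliubov \cite{Bog}. Boccato, Brennecke, Cenatiempo and Schlein established the optimal rate of BEC \cite{BBCS4}, as well as the excitation spectrum and the depletion of the ground state \cite{BBCS3}. Shorter derivations of the spectrum are due to Hainzl, Schlein and Triay \cite{HST} and to Brooks \cite{Br}. For density matrices at temperatures comparable to the critical one, see \cite{DS} and, in the mean-field scaling, \cite{DNN}. The ground state momentum distribution in the thermodynamic limit is the subject of the preprint \cite{OA}.

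Here we fix an inverse temperature $\beta>0$ and study
\[
\rho_N=\frac{e^{-\beta H_N}}{\tr e^{-\beta H_N}},\qquad \rho_N^{(1)}=\tr_{2,\dots,N}\rho_N,\qquad \rho_N^{(2)}=\tr_{3,\dots,N}\rho_N .
\]
Our aim is an elementary proof of the following theorem, obtained for $V\in L^3(\bR^3)$ by Brennecke, Lee and Nam \cite[Theorem 1.1]{BLN}.

\begin{theorem}\label{thm:main}
Fix $\beta>0$ and a radial, compactly supported $0\le V\in L^2(\bR^3)$. For $p\in\Lambda_+^*$ put
\[
\epsilon_p=\sqrt{|p|^4+16\pi\fa|p|^2},\qquad
\mu_p^2=\frac{|p|^2+8\pi\fa-\epsilon_p}{2\epsilon_p},\qquad
\theta_p^2=\frac{|p|^2+8\pi\fa}{\epsilon_p\,(e^{\beta\epsilon_p}-1)},
\]
\[
n_p=\mu_p^2+\theta_p^2,\qquad
\alpha_p=-\frac{4\pi\fa}{\epsilon_p}\Big(1+\frac2{e^{\beta\epsilon_p}-1}\Big),\qquad
\zeta_p=\ph_0\otimes\ph_p+\ph_p\otimes\ph_0 .
\]
Then, as $N\to\infty$,
\begin{equation}\label{eq:1pd}
\tr\Big|N\rho_N^{(1)}-\Big(N-\sum_{p\in\Lambda_+^*}n_p\Big)|\ph_0\ra\la\ph_0|-\sum_{p\in\Lambda_+^*}n_p|\ph_p\ra\la\ph_p|\Big|\to0
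\end{equation}
and
\begin{equation}\label{eq:2pd}
\begin{split}
\tr\Big|N\rho_N^{(2)}&-\Big(N-2\sum_{p\in\Lambda_+^*}n_p\Big)|\ph_0\otimes\ph_0\ra\la\ph_0\otimes\ph_0|-\sum_{p\in\Lambda_+^*}n_p|\zeta_p\ra\la\zeta_p|\\
&-\sum_{p\in\Lambda_+^*}\alpha_p\big(|\ph_p\otimes\ph_{-p}\ra\la\ph_0\otimes\ph_0|+\mathrm{h.c.}\big)\Big|\to0 .
\end{split}
\end{equation}
\end{theorem}

\begin{remark*}
We have corrected two slips in the statement printed in the arXiv version of \cite{BLN}. Both can be detected already for $V=0$.

First, $\theta_p^2$ and the thermal part of $\alpha_p$ appear there without the factor $1/\epsilon_p$. This comes from the final evaluation, in which the Bose factor $(e^{\beta\epsilon_p}-1)^{-1}$ is taken to be $\epsilon_p(e^{\beta\epsilon_p}-1)^{-1}$.

Second, the four terms of $|\zeta_p\ra\la\zeta_p|$ are merged there into $4|\ph_0\otimes\ph_p\ra\la\ph_0\otimes\ph_p|$. This is correct only after compression to $L^2_s(\Lambda^2)$, where the operator has trace $2$. Accordingly the condensate coefficient in \eqref{eq:2pd} is $N-2\sum n_p$, and not $N-4\sum n_p$.
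\end{remark*}

The proof in \cite{BLN} conjugates $H_N$ with the two quadratic transformations and the cubic transformation of \cite{BBCS3}, imports the operator estimates of \cite{BBCS3,BBCS4}, and compares eigenvalues and spectral projections with those of a quadratic Hamiltonian. Starting from \cite{HST} or \cite{Br} instead, one would still need matching upper and lower bounds on the eigenvalues up to $o(1)$.

We do not compute any eigenvalue. If an operator $B$ satisfies $[B,H_N]=\epsilon B$, then cyclicity of the trace (the KMS property) gives
\begin{equation}\label{eq:idea}
(e^{\beta\epsilon}-1)\tr(YB\rho_N)=\tr([B,Y]\rho_N)
\end{equation}
for every $Y$. We show that Bogoliubov's quasi-particle operators satisfy $[B,H_N]=\epsilon B$ up to a small operator and the commutator of $H_N$ with a small operator. That commutator contains the short range correlations. It does not have to be estimated, because it is harmless in \eqref{eq:idea}. All errors are small relative to the expected number of excitations, so the boundedness of this number comes out of the argument and is not an input. On the other hand, the method as presented gives neither the spectrum nor a rate of convergence.

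The ingredients have precedents. The use of \eqref{eq:idea} is standard for quadratic Hamiltonians \cite{Ga}, and number conserving equations of motion are a familiar formal route to Bogoliubov theory \cite{CD}. Replacing $V_N$ by a soft potential goes back to Dyson \cite{Dy}, and we truncate the scattering solution much as in \cite{NT}. Correcting an observable so that the singular part of its commutator with $H_N$ cancels is an idea from the derivations of the Gross-Pitaevskii dynamics by Pickl \cite{P} and by Brennecke and Kroschinsky \cite{BK}. Our operators $a_p-d_p$ below are close relatives of the variables of \cite{Br,BBCO}, where the correction has the opposite sign and serves to complete a square. Localization in the number of excitations comes from \cite{LSo,LNSS}, and it was combined with leading order BEC in \cite{BBCS4}.

Section \ref{sec:prelim} contains the a priori bounds and the equation of motion. We deduce \eqref{eq:1pd} in Section \ref{sec:1pdm} and \eqref{eq:2pd} in Section \ref{sec:2pdm}.

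\section{Preliminary Results}\label{sec:prelim}

\subsection{Notation and Elementary Bounds}

The proof involves a length $\ell\in(0,1/4)$, which is sent to zero after $N\to\infty$. We always take $N$ large depending on $\ell$, and $o(\cdot)$ refers to $N\to\infty$ at fixed $\ell$. Constants $C$ are independent of $N$ and $\ell$, while constants $C_\ell$ may depend on $\ell$.

Let $\fH_m=L^2_s(\Lambda^m)$. We write $H$ for the Hamiltonian with pair potential $V_N$ for either $N$ or $N-1$ particles. This gives a meaning to $[X,H]$ for $X:\fH_N\to\fH_{N-1}$. All vectors are taken in $W^{2,2}$, and operator identities are understood between such vectors. The annihilation operators
\begin{equation}\label{eq:ap}
a_p\psi=\sqrt N\int_\Lambda e^{-\ii px}\psi(x,\cdot)\,dx
\end{equation}
map $\fH_N$ to $\fH_{N-1}$ and have norm $\sqrt N$. Let $P_j$ be the projection onto $\ph_0$ in the variable $x_j$, and $Q_j=1-P_j$. The number of excitations is $\cN_+=\sum_jQ_j=\sum_{p\ne0}a_p^*a_p$. We denote by $\Pi_n$ the projection onto $\{\cN_+=n\}$, and by $\fH_m^{\le n}$ the subspace of $\fH_m$ on which $\cN_+\le n$. For $p\ne0$ let $b_p=N^{-1/2}a_0^*a_p$. The canonical commutation relations give, on $\fH_N$,
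\begin{equation}\label{eq:b}
\begin{gathered}
{[b_p,b_{-p}]}=0,\qquad [b_p,b_p^*]=1-N^{-1}(\cN_++a_p^*a_p),\\
a_p^*a_p-b_p^*b_p=N^{-1}(\cN_+-1)a_p^*a_p\ge0,\qquad b_pb_p^*\le\cN_++1 .
\end{gathered}
\end{equation}

For a function $h$ on $\Lambda$, let $h_{ij}$ denote multiplication by $h(x_i-x_j)$. Set
\[
S_j=(1-\Delta_j)^{1/2},\qquad v=(NV_N)^{1/2},\qquad \kappa(x)=|x|^{-1}\mathbf 1(|x|\le\ell),
\]
so that $\|v\|_2^2=\|V\|_1$ and $\|\kappa\|_2\le C\ell^{1/2}$. Integration in $x_j$, the embedding $W^{2,2}(\Lambda)\subset L^\infty(\Lambda)$ and Hardy's inequality give, respectively,
\begin{equation}\label{eq:elem}
\|h_{ij}P_j\Psi\|\le\|h\|_2\|\Psi\|,\qquad
\|h_{ij}\Psi\|\le C\|h\|_2\|S_i^2\Psi\|,\qquad
\|\kappa_{ij}\Psi\|\le C\|S_i\Psi\| .
\end{equation}
Suppose that $\Psi$ is symmetric in a set of at least $N-2$ variables, of which at most $n$ are excited. Averaging over that set shows that, for each variable $x_j$ in it,
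\begin{equation}\label{eq:count}
\|Q_j\Psi\|\le C\tau\|\Psi\|,\qquad \tau=\sqrt{n/N}.
\end{equation}
On $\fH_N$ we use the norm given by the energy per particle,
\[
\|\psi\|_E^2=\la\psi,(1+H/N)\psi\ra=\|S_1\psi\|^2+\frac{N-1}{2N}\|v_{12}\psi\|^2 .
\]

Finally, let $(\psi_j)$ be an orthonormal eigenbasis of $H_N$, with eigenvalues $\lambda_j$ and Gibbs weights $w_j=e^{-\beta\lambda_j}/\tr e^{-\beta H_N}$. For an operator $X$ in $\fH_N$ we write $X^{ij}=\la\psi_i,X\psi_j\ra$ and $\la X\ra=\tr X\rho_N$. We also put
\[
e_j=1+\lambda_j/N,\qquad s_{ij}=\lambda_j-\lambda_i,\qquad M=\la\cN_++1\ra .
\]
Note that $[X,H]^{ij}=s_{ij}X^{ij}$ and $w_i=e^{\beta s_{ij}}w_j$. At this point $M$ is not known to be bounded in $N$.

\subsection{A Priori Bounds on the Gibbs State}

The following statement is the only many-body result that we quote. It is an input to \cite{BBCS4,HST,Br} as well.

\begin{theorem}[Leading order BEC \cite{LS,LSY2}]\label{thm:BEC}
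If $\phi_N\in\fH_N$ are normalized and $\la\phi_N,H_N\phi_N\ra\le E_N+o(N)$, then $\la\phi_N,\cN_+\phi_N\ra=o(N)$.
\end{theorem}

For arbitrary wave functions on the torus, this is the inequality that concludes the proof of \cite[Theorem 1]{LSY2}, obtained there from Lemmas 1 and 2, in the case of zero velocity. See also \cite[Chapter 5]{LSSY}. We will turn it into a weak bound on the second moment of $\cN_+$.

\begin{lemma}\label{lm:apriori}
The following bounds hold.
\begin{enumerate}[a)]
\item For $\psi\in\fH_N$, we have $\sum_n\|\Pi_n\psi\|_E^2\le C\|\psi\|_E^2$.
\item If $g$ is real and $|g(n+1)-g(n)|\le L$ for all $n$, then
\[
\la g(\cN_+)\psi_j,(H-\lambda_j)g(\cN_+)\psi_j\ra\le CL^2Ne_j .
\]
\item For $\eta>0$ there are $c_\eta,C_\eta>0$ such that
\[
\sum_{j:\,\lambda_j>E_N+\eta N}w_je_j^2\le C_\eta e^{-c_\eta N}.
\]
Moreover, $E_N\le\la H\ra\le CN$.
\item We have $\la\cN_+^2\ra=o(NM)$.
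\end{enumerate}
\end{lemma}

\begin{proof}
a) Since $1-Q_1Q_2=P_1+P_2Q_1$, the first bound in \eqref{eq:elem} gives $\|v_{12}(1-Q_1Q_2)\psi\|\le C\|\psi\|$. Hence $\|\psi\|_E^2$ is comparable, uniformly in $N$, to $\|S_1\psi\|^2+\|v_{12}Q_1Q_2\psi\|^2$. The vectors $\Pi_n\psi$ are orthogonal for the latter form.

b) The matrix $h(m,n)=\la\Pi_m\psi_j,(H-\lambda_j)\Pi_n\psi_j\ra$ has vanishing row and column sums. So the left side equals
\[
-\frac12\sum_{m\ne n}\big(g(m)-g(n)\big)^2h(m,n).
\]
Here $h(m,n)=0$ for $|m-n|>2$, and $|h(m,n)|\le N\|\Pi_m\psi_j\|_E\|\Pi_n\psi_j\|_E$ for $m\ne n$. Now apply a) and $\|\psi_j\|_E^2=e_j$.

c) The constant wave function gives $E_N\le N\|V\|_1/2$. Thus $\lambda_j>E_N+\eta N$ implies $w_j\le e^{-\beta(\lambda_j-E_N)}\le e^{-c_\eta(N+\lambda_j)}$ for some $c_\eta>0$. By $V\ge0$ and the min-max principle,
\[
\sum_je_j^2e^{-c_\eta\lambda_j}\le C_\eta\tr e^{-c_\eta H_N/2}\le C_\eta\prod_{p\ne0}\big(1-e^{-c_\eta|p|^2/2}\big)^{-1}<\infty .
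\]
This proves the first claim. The bound on $\la H\ra$ follows by taking $\eta=1$.

d) Fix $\delta>0$. There is $\eta\in(0,1)$ such that, for large $N$, $H\ge E_N+2\eta N$ as a form on $\{\cN_+\ge\delta N\}$. Otherwise Theorem \ref{thm:BEC} would fail along a subsequence. Let $g(n)=\max\{n-\delta N,0\}$. If $\lambda_j\le E_N+\eta N$, part b) yields $\eta N\|g(\cN_+)\psi_j\|^2\le CN$. For the other $j$ we use c) and $g\le N$. Hence $\la g(\cN_+)^2\ra\le C_\delta$. Since $n^2\le2\delta Nn+4g(n)^2$, we obtain $\la\cN_+^2\ra\le2\delta NM+4C_\delta$. This proves d), as $\delta$ is arbitrary and $M\ge1$.
\end{proof}

All error terms will be of the following type.

\begin{definition}\label{def:small}
Let $(X_p)_{p\in I}$ be a finite family of operators in $\fH_N$, with $\Pi_mX_p\Pi_n=0$ for $|m-n|>3$. Both $I$ and $X_p$ may depend on $N$ and $\ell$. The family is \emph{small} if
\begin{equation}\label{eq:small}
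\Big|\sum_{p\in I}\la\phi_p,X_p\psi\ra\Big|\le\Big(C\sqrt{\ell n}+C_\ell\frac n{\sqrt N}\Big)\Big(\sum_{p\in I}\|\phi_p\|_E^2\Big)^{1/2}\|\psi\|_E
\end{equation}
for all $1\le n\le N$ and $\phi_p,\psi\in\fH_N^{\le n}$. It is \emph{strongly small} if this holds with $\|\phi_p\|$ in place of $\|\phi_p\|_E$.
\end{definition}

A single operator is regarded as a family with one member. If it is small, so is its adjoint. The condition on $\Pi_mX_p\Pi_n$ will always be automatic, because our operators are sums of terms that act on at most three particles.

\begin{lemma}\label{lm:small}
For a small family,
\[
\sum_{p\in I}\sum_{i,j}w_j\frac{e_j}{e_i}|X_p^{ij}|^2\le(C\ell+o(1))M .
\]
For a strongly small family, $\sum_{p\in I}\la X_p^*X_p\ra\le(C\ell+o(1))M$.
\end{lemma}

\begin{proof}
Let $g(n)$ be the first factor on the right of \eqref{eq:small}, evaluated at $n+3$. For arbitrary $\phi_p$, apply \eqref{eq:small} to $\Pi_m\phi_p$ and $\Pi_n\psi_j$ and sum over $|m-n|\le3$. Cauchy-Schwarz and Lemma \ref{lm:apriori} a) give
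\[
\Big|\sum_p\la\phi_p,X_p\psi_j\ra\Big|\le C\Big(\sum_p\|\phi_p\|_E^2\Big)^{1/2}\|g(\cN_+)\psi_j\|_E .
\]
The increments of $g$ are at most $g(0)=\min g$. So Lemma \ref{lm:apriori} b) yields $\|g(\cN_+)\psi_j\|_E^2\le Ce_j\|g(\cN_+)\psi_j\|^2$. By duality,
\[
\sum_p\sum_ie_i^{-1}|X_p^{ij}|^2\le Ce_j\|g(\cN_+)\psi_j\|^2 .
\]
In the strongly small case, the same holds without the factor $e_i^{-1}$. Both quantities in the lemma are therefore bounded by
\[
C\sum_jw_je_j^2\|g(\cN_+)\psi_j\|^2\le C\la g(\cN_+)^2\ra+o(1)\le C\ell M+C_\ell N^{-1}\la\cN_+^2\ra+o(1).
\]
Here we used Lemma \ref{lm:apriori} c) with $\eta=1$, and $g(\cN_+)^2\le C_\ell N$. Lemma \ref{lm:apriori} d) completes the proof.
\end{proof}

\subsection{The Equation of Motion}

By \eqref{eq:scat}, $1-f=(8\pi|\cdot|)^{-1}*(Vf)$. Newton's theorem gives $0\le1-f(x)\le\fa/|x|$ and $|\nabla f(x)|\le\fa/|x|^2$, and $1-f(x)=\fa/|x|$ beyond the range of $V$. Fix smooth radial functions $\chi,\tilde\chi\ge0$ supported in the unit ball, such that $\tilde\chi\not\equiv0$, and $\chi=1$, $\tilde\chi=0$ on $\{|x|\le1/2\}$. Let $N$ be so large that $V_N$ is supported in $\{|x|<\ell/2\}$, and define on $\Lambda$
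\[
\omega(x)=\big(1-f(Nx)\big)\,(\chi-c\tilde\chi)(x/\ell),\qquad U=N\big(2\Delta\omega+V_N(1-\omega)\big).
\]
We choose the number $c$ so that $\int\omega=0$, with $c=0$ if $V=0$. Then $0\le c\le\int|x|^{-1}\chi\big/\int|x|^{-1}\tilde\chi$. By \eqref{eq:scat}, $U$ vanishes for $|x|<\ell/2$. Elsewhere it equals $2\fa\Delta\big(|x|^{-1}(\chi-c\tilde\chi)(x/\ell)\big)$. Also $\int U=N\int V_N(1-\omega)=\int Vf$. In summary,
\begin{equation}\label{eq:omega}
\begin{gathered}
N|\omega|\le C\kappa,\qquad N|\nabla\omega|\le C\kappa^2,\qquad \int_\Lambda\omega=0,\\
|U|\le C\ell^{-3}\mathbf 1(|x|\le\ell),\qquad \int_\Lambda U=8\pi\fa .
\end{gathered}
\end{equation}

We now single out the first particle. In $L^2(\Lambda)\otimes\fH_{N-1}$, set
\[
W=\sum_{j\ge2}(V_N)_{1j},\qquad \widetilde W=\frac1N\sum_{j\ge2}U_{1j},\qquad \Omega=\sum_{j\ge2}\omega_{1j}.
\]
Since $\omega\in W^{2,2}(\Lambda)$, Sobolev's inequalities in $x_1$ show that $\Omega$ preserves $W^{2,2}(\Lambda^N)$. From the operator identity
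\[
[\omega_{1j},-\Delta_1-\Delta_j]=2(\nabla_1-\nabla_j)\cdot(\nabla\omega)_{1j}-2(\Delta\omega)_{1j}
\]
and the definition of $U$ we obtain
\begin{equation}\label{eq:key}
(1-\Omega)H=(H-W)(1-\Omega)+\widetilde W+R,
\end{equation}
where
\[
R=-\sum_{\substack{j,k\ge2\\ j\ne k}}\omega_{1j}(V_N)_{1k}-2\sum_{j\ge2}(\nabla_1-\nabla_j)\cdot(\nabla\omega)_{1j}.
\]
Formula \eqref{eq:ap} defines $a_p$ on all of $L^2(\Lambda)\otimes\fH_{N-1}$, and there $a_p(H-W)=(|p|^2+H)a_p$. For $p\in\Lambda^*$, define operators from $\fH_N$ to $\fH_{N-1}$ by
\[
J_p=a_pW,\qquad u_p=a_p\widetilde W,\qquad d_p=a_p\Omega,\qquad r_p=a_pR .
\]
Their adjoints are taken between these two spaces. We then have the exact equations
\begin{equation}\label{eq:eom}
[a_p,H]=|p|^2a_p+J_p,\qquad [a_p-d_p,H]=|p|^2(a_p-d_p)+u_p+r_p ,
\end{equation}
the second by applying $a_p$ to \eqref{eq:key}. Subtracting $d_p$ thus replaces $V_N$ by the mean-field potential $U/N$, at the price of $r_p$. The next lemma contains all the estimates we need on these operators. Its constants do not depend on the momenta.

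\begin{lemma}\label{lm:main}
Let $n\ge1$ and $\delta_n=\sqrt{\ell n}+n/\sqrt N$. Let $\xi\in\fH_{N-1}^{\le n}$ and $\psi,\phi_p\in\fH_N^{\le n}$, with only finitely many $\phi_p\ne0$. Then, for every $q\in\Lambda^*$:
\begin{enumerate}[a)]
\item $\sum_{p}\|d_p\psi\|^2\le C\delta_n^2\|\psi\|_E^2$ and $\|d_q^*\xi\|\le C(1+|q|)\,\delta_n\|\xi\|$.
\item $N^{-1/2}\big|\sum_p\la\phi_p,a_q^*r_p\psi\ra\big|\le C\delta_n\big(\sum_p(1+|p|^2)^2\|\phi_p\|_E^2\big)^{1/2}\|\psi\|_E$.
\item $\sum_{p\ne0}\|u_p\psi\|^2\le C\ell^{-6}n\|\psi\|^2$ and $\|J_q\psi\|\le C\sqrt N\|\psi\|_E$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Phi=\sum_p\ph_p\otimes\xi_p$ be a finite sum with $\xi_p\in\fH_{N-1}^{\le n}$. For $T\in\{\Omega,R,\widetilde W\}$,
\[
\sum_p\la\xi_p,a_pT\psi\ra=\sqrt N\la\Phi,T\psi\ra .
\]
Note also that $\delta_n=\sqrt N\,\tau(\ell^{1/2}+\tau)$, with $\tau$ as in \eqref{eq:count}.

We begin with two inequalities. Since $\int\omega=0$, we have $\omega_{12}=Q_2\omega_{12}P_2+\omega_{12}Q_2$. By \eqref{eq:elem} and \eqref{eq:omega}, any two vectors therefore satisfy
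\begin{equation}\label{eq:A}
N|\la\Psi',\omega_{12}\Psi\ra|\le C\ell^{1/2}\|Q_2\Psi'\|\|\Psi\|+C\|\kappa_{12}\Psi'\|\|Q_2\Psi\| .
\end{equation}
Next, for $\Psi\in\{\psi,\Phi,\nabla_1\Phi\}$, we insert $1=P_2+Q_2$ and use \eqref{eq:elem} and \eqref{eq:count} to get
\begin{equation}\label{eq:B}
\|\kappa_{12}\Psi\|\le C\ell^{1/2}\|\Psi\|+C\|Q_2S_1\Psi\|\le C(\ell^{1/2}+\tau)\|S_1\Psi\| .
\end{equation}

a) By symmetry, $\la\Phi,\Omega\psi\ra=(N-1)\la\Phi,\omega_{12}\psi\ra$. Apply \eqref{eq:A} to $\psi$ and $\Phi$ in either order, followed by \eqref{eq:B} and \eqref{eq:count}. This gives
\[
\Big|\sum_p\la\xi_p,d_p\psi\ra\Big|\le C\delta_n\min\big\{\|\Phi\|\|S_1\psi\|,\ \|S_1\Phi\|\|\psi\|\big\}.
\]
The vectors $d_p\psi$ and $d_q^*\xi$ have at most $n+2$ excitations, and $\delta_{n+2}\le3\delta_n$. So both claims follow by duality.

b) For $\xi_p=N^{-1/2}a_q\phi_p$ we have $\|S_1^2S_2\Phi\|^2\le\sum_p(1+|p|^2)^2\|\phi_p\|_E^2$. Hence it suffices to prove
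\begin{equation}\label{eq:R}
|\la\Phi,R\psi\ra|\le C\tau(\ell^{1/2}+\tau)\|S_1^2S_2\Phi\|\|\psi\|_E .
\end{equation}
By symmetry, \eqref{eq:A} and \eqref{eq:count}, the first sum in $R$ contributes at most
\[
N|\la v_{13}\Phi,\omega_{12}v_{13}\psi\ra|\le C\tau\big(\ell^{1/2}\|v_{13}\Phi\|+\|\kappa_{12}v_{13}\Phi\|\big)\|v_{13}\psi\| .
\]
Here $\|v_{13}\psi\|\le C\|\psi\|_E$ and $\|v_{13}\Phi\|\le C\|S_1^2\Phi\|$. In the remaining norm we insert $1=P_3+Q_3$. On the $Q_3$ part we use Hardy's inequality in $x_2$ and then Sobolev's inequality in $x_1$:
\[
\|\kappa_{12}v_{13}\Phi\|\le\|v\|_2\|\kappa_{12}\Phi\|+C\|Q_3S_1^2S_2\Phi\|\le C(\ell^{1/2}+\tau)\|S_1^2S_2\Phi\| .
\]
So the first sum obeys \eqref{eq:R}.

For the second sum in $R$, write $\psi=P_1P_2\psi+\psi'$ with $\psi'=Q_2\psi+P_2Q_1\psi$. After an integration by parts, $\psi'$ contributes at most
\[
2N|\la(\nabla_1-\nabla_2)\Phi,(\nabla\omega)_{12}\psi'\ra|\le C\big(\|\kappa_{12}\nabla_1\Phi\|+\|\kappa_{12}\nabla_2\Phi\|\big)\|\kappa_{12}\psi'\| .
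\]
The first norm on the right is controlled by \eqref{eq:B}. For the other two, \eqref{eq:elem} and \eqref{eq:count} give
\[
\|\kappa_{12}\nabla_2\Phi\|\le C\ell^{1/2}\|S_1^2S_2\Phi\|,\qquad
\|\kappa_{12}\psi'\|\le C\|Q_2S_1\psi\|+C\|Q_1\psi\|\le C\tau\|\psi\|_E .
\]
Finally, $P_1P_2\psi$ does not depend on $x_1$ or $x_2$, so that
\[
(\nabla_1-\nabla_2)\cdot(\nabla\omega)_{12}P_1P_2\psi=2\Delta_1(\omega_{12}P_1P_2\psi).
\]
By \eqref{eq:A}, whose last term now vanishes, it contributes at most
\[
4N|\la\Delta_1\Phi,\omega_{12}P_1P_2\psi\ra|\le C\ell^{1/2}\tau\|\Delta_1\Phi\|\|\psi\| .
\]
This proves \eqref{eq:R}.

c) If $\xi_0=0$, then $\Phi=Q_1\Phi$. Since $Q_1P_2U_{12}P_1P_2=0$,
\[
|\la\Phi,\widetilde W\psi\ra|\le\|U\|_\infty\big(\|Q_2\Phi\|\|\psi\|+\|\Phi\|\|\psi'\|\big)\le C\ell^{-3}\tau\|\Phi\|\|\psi\| .
\]
The first claim follows by duality as in a). For the second, Cauchy-Schwarz in $x_1$ and $\int W\,dx_1\le\|V\|_1$ give $\|J_q\psi\|^2\le N\|V\|_1\la\psi,W\psi\ra\le CN\|\psi\|_E^2$.
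\end{proof}

We can now derive Bogoliubov's linear equation. In the next statement, the constants may depend on $p$.

\begin{proposition}\label{prop:eom}
For every fixed $p\in\Lambda_+^*$,
\[
[b_p,H]=(|p|^2+8\pi\fa)\,b_p+8\pi\fa\,b_{-p}^*+[D_p,H]+\cE_p ,
\]
where $D_p$ and $D_p^*$ are strongly small and $\cE_p$ is small.
\end{proposition}

\begin{proof}
Let $D_p=N^{-1/2}(a_0^*d_p+d_0^*a_p)$. By Lemma \ref{lm:main} a), $D_p$ and $D_p^*$ are strongly small. Equations \eqref{eq:eom}, the product rule and $[X^*,H]=-[X,H]^*$ yield
\begin{equation}\label{eq:bD}
\begin{split}
[b_p-D_p,H]={}&|p|^2(b_p-D_p)+N^{-1/2}(a_0^*u_p-u_0^*a_p)\\
&+N^{-1/2}(a_0^*r_p-r_0^*a_p)+N^{-1/2}(J_0^*d_p-d_0^*J_p).
\end{split}
\end{equation}
The first term on the second line is small by Lemma \ref{lm:main} b). The second is small by parts a) and c). It remains to evaluate the mean-field term. With $A=|\ph_0\ra\la\ph_p|$ acting on the first particle, and $T=[A,U_{12}]$,
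\[
\la\phi,(a_0^*u_p-u_0^*a_p)\psi\ra=(N-1)\la\phi,T\psi\ra,\qquad \phi,\psi\in\fH_N^{\le n}.
\]
Insert $(P_1+Q_1)(P_2+Q_2)$ on both sides of $T$. By \eqref{eq:count}, the terms with at least two factors $Q$ contribute at most $C_\ell N\tau^2\|\phi\|\|\psi\|=C_\ell n\|\phi\|\|\psi\|$. To find the other terms, let $\widehat U(k)=\int U(x)e^{-\ii kx}dx$, which is real and even, and note that
\[
T\,\ph_0\otimes\ph_0=\widehat U(p)\,\ph_0\otimes\ph_{-p},\qquad
T^*\ph_0\otimes\ph_0=\sum_{k\ne0}\widehat U(k)\,\ph_{p-k}\otimes\ph_k .
\]
So the terms with at most one $Q$ add up to
\[
\widehat U(p)\,|\ph_0\ra\la\ph_0|\otimes\big(|\ph_0\ra\la\ph_p|+|\ph_{-p}\ra\la\ph_0|\big).
\]
Replacing the first tensor factor by the identity adds one more term with at least two factors $Q$. Hence, up to a small operator,
\[
N^{-1/2}(a_0^*u_p-u_0^*a_p)=\frac{N-1}N\,\widehat U(p)\,(b_p+b_{-p}^*).
\]
By \eqref{eq:omega}, the coefficient differs from $8\pi\fa$ by at most $C(|p|\ell+N^{-1})$. By \eqref{eq:b}, replacing it with $8\pi\fa$ again produces a small operator. Inserting this into \eqref{eq:bD} proves the claim.
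\end{proof}

\section{One-body density matrix}\label{sec:1pdm}

Since $\rho_N$ commutes with translations, $N\rho_N^{(1)}$ is diagonal in the basis $(\ph_p)$, with entries $\la a_p^*a_p\ra$ that add up to $N$. Thus \eqref{eq:1pd} follows once we show
\begin{equation}\label{eq:l1}
\sum_{p\in\Lambda_+^*}\big|\la a_p^*a_p\ra-n_p\big|\to0 .
\end{equation}
We treat fixed momenta and large momenta separately, both with errors measured against $M$.

\begin{lemma}\label{lm:low}
For every fixed $p\in\Lambda_+^*$,
\[
\la b_p^*b_p\ra=n_p+o(M),\qquad \la b_{-p}b_p\ra=\alpha_p+o(M).
\]
\end{lemma}

\begin{proof}
Constants in this proof may depend on $p$. Take $\mu_p\ge0$ and $\gamma_p=(1+\mu_p^2)^{1/2}$, so that
\[
\gamma_p^2+\mu_p^2=\frac{|p|^2+8\pi\fa}{\epsilon_p},\qquad \gamma_p\mu_p=\frac{4\pi\fa}{\epsilon_p}.
\]
These relations imply
\[
(|p|^2+8\pi\fa)\gamma_p-8\pi\fa\mu_p=\epsilon_p\gamma_p,\qquad 8\pi\fa\gamma_p-(|p|^2+8\pi\fa)\mu_p=\epsilon_p\mu_p .
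\]
Set $B_p=\gamma_pb_p+\mu_pb_{-p}^*$. Proposition \ref{prop:eom} for $p$ and its adjoint for $-p$ then give
\[
[B_p,H]=\epsilon_pB_p+[D,H]+\cE,\qquad\text{that is,}\qquad (s_{ij}-\epsilon_p)B_p^{ij}=s_{ij}D^{ij}+\cE^{ij}.
\]
Here $D=\gamma_pD_p+\mu_pD_{-p}^*$ and $D^*$ are strongly small, while $\cE=\gamma_p\cE_p-\mu_p\cE_{-p}^*$ and $\cE^*$ are small.

Let $Y=B_p^*$ or $Y=B_{-p}$. Then
\begin{equation}\label{eq:KMS}
\la B_pY\ra-e^{\beta\epsilon_p}\la YB_p\ra=\sum_{i,j}(w_i-e^{\beta\epsilon_p}w_j)B_p^{ij}Y^{ji}.
\end{equation}
From $w_i=e^{\beta s_{ij}}w_j$ and $|e^x-e^y|\le(e^x+e^y)\min\{1,|x-y|\}$ we get
\[
|w_i-e^{\beta\epsilon_p}w_j|\le C(w_i+w_j)\frac{|s_{ij}-\epsilon_p|}{1+|s_{ij}|}.
\]
By Cauchy-Schwarz, the square of the modulus of \eqref{eq:KMS} is therefore at most
\[
C\la Y^*Y+YY^*\ra\sum_{i,j}(w_i+w_j)\Big(|D^{ij}|^2+\frac{|\cE^{ij}|^2}{(1+|s_{ij}|)^2}\Big).
\]
The first factor is at most $CM$, by \eqref{eq:b}. In the second, $(1+|s_{ij}|)^{-1}\le\min\{e_i/e_j,e_j/e_i\}$. So Lemma \ref{lm:small}, applied to $D$, $D^*$, $\cE$ and $\cE^*$, bounds the sum by $(C\ell+o(1))M$. The left side of \eqref{eq:KMS} does not depend on $\ell$, and hence it is $o(M)$. In other words,
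\[
(e^{\beta\epsilon_p}-1)\la YB_p\ra=\la[B_p,Y]\ra+o(M).
\]

By \eqref{eq:b}, $\la[B_p,B_p^*]\ra=1+O(M/N)$ and $\la[B_p,B_{-p}]\ra=O(M/N)$. With $\nu_p=(e^{\beta\epsilon_p}-1)^{-1}$, it follows that
\[
\la B_p^*B_p\ra=\nu_p+o(M),\qquad \la B_pB_p^*\ra=1+\nu_p+o(M),\qquad \la B_{-p}B_p\ra=o(M),
\]
and likewise for $-p$. Since $b_p=\gamma_pB_p-\mu_pB_{-p}^*$, we conclude that
\[
\la b_p^*b_p\ra=\mu_p^2+(\gamma_p^2+\mu_p^2)\nu_p+o(M),\qquad
\la b_{-p}b_p\ra=-\gamma_p\mu_p(1+2\nu_p)+o(M).
\]
The main terms are $n_p$ and $\alpha_p$.
\end{proof}

At large momenta the kinetic energy dominates the equation of motion, and there is no need to identify the interaction terms.

\begin{lemma}\label{lm:high}
We have $\sum_{|p|>\ell^{-2}}\la b_p^*b_p\ra\le(C\ell^{1/2}+o(1))M$.
\end{lemma}

\begin{proof}
Let $L=\ell^{-1/2}$. Since $\sum_p|p|^2b_p^*b_p\le H$, the momenta with $|p|^2>LN$ contribute at most $\la H\ra/(LN)\le C\ell^{1/2}$. Let $I$ be the set of the remaining momenta, that is, those with $\ell^{-4}<|p|^2\le LN$. For $p\in I$ put $X_p=N^{-1/2}a_0^*(a_p-d_p)$. By \eqref{eq:eom},
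\begin{equation}\label{eq:XZ}
[X_p,H]=|p|^2(X_p+Z_p),\qquad Z_p=\frac{a_0^*r_p+a_0^*u_p-J_0^*(a_p-d_p)}{|p|^2\sqrt N}.
\end{equation}
We draw three consequences from Lemma \ref{lm:main}, using that $\delta_n\le2\sqrt n$ for $n\le N$.
\begin{enumerate}[(i)]
\item The family $(b_p-X_p)_{p\in I}$ is strongly small, by part a).
\item The family $(e^{-\beta|p|^2/4}X_p^*)_{p\in I}$ is strongly small. Indeed, part a) and \eqref{eq:b} give $\|X_p^*\psi\|\le C|p|\sqrt n\|\psi\|$ on $\fH_N^{\le n}$, and $\sum_{p\in I}|p|^2e^{-\beta|p|^2/2}\le C\ell$.
\item The family $(Z_p)_{p\in I}$ is small. For the term with $r_p$, this is part b). For the other two terms we use $|p|^{-2}\le\ell^4$, part c), and the bound $\sum_{p\in I}\|(a_p-d_p)\psi\|^2\le Cn\|\psi\|_E^2$ from part a). They then satisfy \eqref{eq:small} with the prefactors $C\ell\sqrt n$ and $C\ell^4\sqrt n$, respectively.
\end{enumerate}

Now split $\la X_p^*X_p\ra=\sum_{i,j}w_j|X_p^{ij}|^2$ according to the size of $s_{ij}$. If $s_{ij}>|p|^2/2$, then $w_j\le e^{-\beta|p|^2/2}w_i$. Otherwise $t=1-s_{ij}/|p|^2$ is at least $1/2$, and \eqref{eq:XZ} gives $|X_p^{ij}|=t^{-1}|Z_p^{ij}|$. In this case $\lambda_i-\lambda_j\le t|p|^2\le tLN$, so that $e_i/e_j\le1+tL\le6Lt^2$. Altogether,
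\[
\la X_p^*X_p\ra\le e^{-\beta|p|^2/2}\la X_pX_p^*\ra+6L\sum_{i,j}w_j\frac{e_j}{e_i}|Z_p^{ij}|^2 .
\]
Summing over $p\in I$, and applying Lemma \ref{lm:small} to the families in (i)--(iii), we find
\[
\sum_{p\in I}\la b_p^*b_p\ra\le(CL\ell+o(1))M=(C\ell^{1/2}+o(1))M.\qedhere
\]
\end{proof}

\begin{proof}[Proof of \eqref{eq:1pd}]
By \eqref{eq:b} and Lemma \ref{lm:apriori} d),
\[
\sum_{p\ne0}\big|\la a_p^*a_p\ra-\la b_p^*b_p\ra\big|\le N^{-1}\la\cN_+^2\ra=o(M).
\]
We use Lemma \ref{lm:low} for the finitely many momenta with $|p|\le\ell^{-2}$. For the others we use Lemma \ref{lm:high} and $0\le n_p\le C|p|^{-4}$. This bounds the sum in \eqref{eq:l1} by $(C\ell^{1/2}+o(1))M$. As $\ell$ is arbitrary, the sum is $o(M)$. In particular $M\le1+\sum_pn_p+o(M)$. Together with Lemma \ref{lm:apriori} d), this shows
\begin{equation}\label{eq:moments}
M\le C,\qquad \la\cN_+^2\ra=o(N).
\end{equation}
Hence every error $o(M)$ is $o(1)$. This proves \eqref{eq:l1}, and with it \eqref{eq:1pd}.
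\end{proof}

\section{Two-body density matrix}\label{sec:2pdm}

No further information on $H_N$ is needed for \eqref{eq:2pd}. As in \cite[Section 4]{BLN}, we split $\Gamma=N\rho_N^{(2)}$ into blocks $\Gamma_{km}=\pi_k\Gamma\pi_m$, where
\[
\pi_0=P_1P_2,\qquad \pi_1=P_1Q_2+Q_1P_2,\qquad \pi_2=Q_1Q_2 .
\]
The matrix elements
\begin{equation}\label{eq:matrix}
\la\ph_p\otimes\ph_q,\Gamma\,\ph_{p'}\otimes\ph_{q'}\ra=\frac{\la a_{p'}^*a_{q'}^*a_qa_p\ra}{N-1}
\end{equation}
vanish unless $p+q=p'+q'$. In particular $\Gamma_{10}=0$. Since $\Gamma_{mk}=\Gamma_{km}^*$, the following lemma covers all the other blocks. It thus proves \eqref{eq:2pd} and completes the proof of Theorem \ref{thm:main}.

\begin{lemma}
As $N\to\infty$, the following limits hold in trace norm, with sums over $p\in\Lambda_+^*$.
\begin{enumerate}[a)]
\item $\Gamma_{22}\to0$ and $\Gamma_{11}\to\sum_pn_p|\zeta_p\ra\la\zeta_p|$.
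\item $\Gamma_{20}\to\sum_p\alpha_p|\ph_p\otimes\ph_{-p}\ra\la\ph_0\otimes\ph_0|$.
\item $\Gamma_{21}\to0$ and $\Gamma_{00}-(N-2\sum_pn_p)\pi_0\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
a) The block $\Gamma_{22}$ is non-negative, and its trace $\la\cN_+(\cN_+-1)\ra/(N-1)$ tends to zero by \eqref{eq:moments}. By \eqref{eq:matrix},
\[
\Gamma_{11}=\sum_p\frac{\la(N-\cN_+)a_p^*a_p\ra}{N-1}\,|\zeta_p\ra\la\zeta_p| .
\]
Its convergence follows from \eqref{eq:l1} and $\sum_p\la\cN_+a_p^*a_p\ra=\la\cN_+^2\ra=o(N)$.

b) By \eqref{eq:matrix},
\[
\Gamma_{20}=\frac N{N-1}\sum_p\la b_{-p}b_p\ra\,|\ph_p\otimes\ph_{-p}\ra\la\ph_0\otimes\ph_0| .
\]
An operator of this form has rank at most one, and its trace norm is the Euclidean norm of its coefficients. So it suffices to show $\sum_p|\la b_{-p}b_p\ra-\alpha_p|^2\to0$. Each term tends to zero by Lemma \ref{lm:low} and \eqref{eq:moments}, and $(\alpha_p)$ is square summable. Moreover, Cauchy-Schwarz and \eqref{eq:b} give
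\[
|\la b_{-p}b_p\ra|^2\le\la b_{-p}b_{-p}^*\ra\la b_p^*b_p\ra\le M\la a_p^*a_p\ra .
\]
By \eqref{eq:l1} and \eqref{eq:moments}, $\limsup_{N\to\infty}\sum_{|p|>K}|\la b_{-p}b_p\ra|^2\le C\sum_{|p|>K}n_p$. The right side vanishes as $K\to\infty$, which proves b).

c) Since $\Gamma\ge0$, we have $\tr|\Gamma_{21}|\le(\tr\Gamma_{22})^{1/2}(\tr\Gamma_{11})^{1/2}$, which tends to zero by a). Finally, $\pi_0$ has rank one and $\tr\Gamma=N$, so that $\Gamma_{00}=(N-\tr\Gamma_{11}-\tr\Gamma_{22})\pi_0$. The last claim now follows from a) and $\|\zeta_p\|^2=2$.
\end{proof}

\end{document}
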